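# Algebraic tails and superdiffusive spreading of a matter wave in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time expansion of a noninteracting Bose-Einstein condensate (BEC) released from a harmonic trap into a one-dimensional speckle potential of randomly placed Gaussian spikes. We prove that, almost surely, the time-averaged fraction of atoms beyond $R=T^\alpha$, $0<\alpha<1$, is $R^{-1/\sqrt2+o(1)}$ at time $T$. The $q$th moment of the position grows with the exact exponent $\max(q-1/\sqrt2,0)$. For disorder averages, $1/\sqrt2$ is replaced by $1/2$. These exponents do not depend on the trap or on the height, width and density of the spikes. Thus the bulk of the BEC stays localized while its root mean square size diverges superdiffusively. For a cold atom lattice with random vacancies we prove a superdiffusive lower bound.

## I. Introduction

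Anderson localization of an expanding BEC has been observed in laser speckle [1] and in a bichromatic lattice [2]. Two simple models of disorder are randomly placed Gaussian spikes [3] and the cold atom lattice, a periodic array of scatterers with random vacancies [4]. Cheng and Adhikari [5] simulated the release of a trapped BEC into both, with finitely many spikes. They concluded that the cloud breathes about a localized shape and that its width remains bounded.

Fast atoms threaten this picture. Perturbation theory predicts algebraic tails in band-limited speckle [6]. Donsa *et al.* [7] found numerically that fast tails keep the width growing in Gaussian correlated disorder, but could not reach a limiting exponent. For spikes of width $\sigma$ and a packet of width $w$, the Born approximation suggests a weight $e^{-w^2k^2}$ and a localization length $e^{2\sigma^2k^2}$ at momentum $k$. That would give a bounded width whenever $w>2\sigma$. However, reflection high above a smooth barrier is governed by complex turning points [8]. Bliokh *et al.* [9] stressed this for Gaussian barriers and noted that the required statistics of turning points in a random potential is usually unknown.

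Rigorous localization is known for compactly supported spikes [10,11]. The dynamical bounds in those works require an energy cutoff. Exact transport exponents are known for discrete polymer and mosaic models [12–14]. Damanik, Lenz and Stolz [15] proved the lower bound $q-1/2$ for continuum Bernoulli models with critical energies.

Here we find the exact exponents for the speckle model of Ref. [5], on the infinite line and without an energy cutoff. The mechanism involves no critical energy. In units of $\sigma$, a fraction $\exp(-2k\sqrt{2\log k})$ of the atoms has momentum above $k$. These atoms are stopped by rare clusters of spikes after a distance $\exp(4k\sqrt{\log k})$. Eliminating $k$ gives the tail $R^{-1/\sqrt2}$. To our knowledge, neither this exponent nor its difference from the averaged exponent has been found before.

Section II defines the models and proves three lemmas on the energy distribution and on reflection. Section III treats the expansion in each potential, and Sec. IV summarizes.

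## II. Analytical consideration

With length in units of $\sigma$ and time in units of $2\sigma^2$, the noninteracting equation of Ref. [5] is

$$i\partial_tu=Hu,\qquad H=-\partial_x^2+U,\qquad U(x)=a\sum_je^{-(x-x_j)^2},\tag{1}$$

where $a=2\sigma V_0/\sqrt\pi>0$ and $V_0$ is the spike strength. In the *speckle potential*, the $x_j$ form a Poisson process of density $\rho$. In the *cold atom lattice*, each site of $d\mathbb Z$ is occupied independently with probability $p\in(0,1)$. The initial state is $\psi=\psi_{x_0}$, where

$$\psi_X(x)=(\pi w^2)^{-1/4}e^{-(x-X)^2/2w^2}.$$

The time-averaged tail and the time-averaged moments of $|x|$ are

$$P(R,T)=\frac2T\int_0^\infty e^{-2t/T}\int_{|x|>R}|u|^2\,dx\,dt,\qquad M_q(T)=q\int_0^\infty R^{q-1}P(R,T)\,dR.\tag{2}$$

Let $\mu$ be the spectral measure of $k=\sqrt H$ in the state $\psi$, and let $\mathbb E$ be the disorder average. Positive constants $c,C$ may depend on fixed parameters. In the almost sure bounds of Lemma 1 they may also depend on the realization.

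**Lemma 1 (energy distribution).** *As $K\to\infty$,*

$$\mu([K,\infty))=\exp\big[-(2+o(1))K\sqrt{\gamma\log K}\,\big]\tag{3}$$

*almost surely, with $\gamma=2$. This holds for every $x_0$ in the speckle potential and for almost every $x_0$ in the lattice. In the speckle potential, $\mathbb E\mu$ satisfies (3) with $\gamma=1$.*

*Proof.* We first show that

$$\|H^n\psi\|=\Gamma_ne^{o(n)},\qquad \Gamma_n=(2n)!\,(\gamma\log n)^{-n}.\tag{4}$$

For $\gamma=1$ the left side means $(\mathbb E\|H^n\psi\|^2)^{1/2}$. Put $\epsilon_n=\log\log n/\log n$. Write $f\ll g$ when the Taylor coefficients of $g$ dominate the moduli of those of $f$.

*(i) Upper bound.* Let $\psi_*$ and $U_*$ be the maxima of $|\psi|$ and $|U|$ on the disc $|z-x|\le y$. With $\tau=[1-(z-x)/y]^{-1}$, Cauchy's estimates give $\psi\ll\psi_*\tau$ and $U\ll U_*\tau$. If $f\ll\tau^j$, then $Hf\ll[j(j+1)/y^2+U_*]\tau^{j+2}$. Iterating, and using $\prod_{i\ge0}[1+s^2/(2i+1)^2]=\cosh(\pi s/2)$, we get

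$$|H^n\psi(x)|\le\psi_*\,(2n)!\,y^{-2n}\exp\big(\pi y\sqrt{U_*}/2\big).\tag{5}$$

Here

$$U_*\le ae^{y^2}\Sigma,\qquad \Sigma=\sum_je^{-(|x-x_j|-y)_+^2},\qquad \psi_*\le Ce^{[y^2-(|x-x_0|-y)_+^2]/2w^2}.$$

Almost surely, every interval $[m,m+1]$ contains at most $C\log(2+|m|)$ spikes. Hence $\Sigma\le Cy\log(2+|x|+y)$ for $y\ge1$. Choose $y^2=2\log n-8\log\log n$. Then

$$y\sqrt{U_*}\le Cn(\log n)^{-3}\sqrt{\log(n+|x|)},$$

and (5) gives $\|H^n\psi\|\le\Gamma_ne^{C\epsilon_nn}$. The same bound holds for $|H^n\psi_X(x)|$ when $x$ is real, $X$ is complex and $|x|,|X|\le n^{1/4}$.

For the average, choose $y^2=\log n-4\log\log n$. Then $\pi y\sqrt{U_*}\le\Sigma+Cy^2e^{y^2}=\Sigma+o(n)$. The Poisson exponential formula gives $\mathbb Ee^{\Sigma}\le e^{Cy}$, and the upper bound in (4) follows.

*(ii) Lower bound at an isolated cluster.* Suppose $N\ge1$ spikes lie within $n^{-5}$ of a real point $X$, and the others satisfy $\sum e^{-(x_j-X)^2/2}\le n^{-4}$. In the variable $z=X+iv$,

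$$H=H_0+W,\qquad H_0=\partial_v^2+Nae^{v^2},\qquad\psi_X=Ce^{v^2/2w^2}.$$

A spike at $X+s$ has Taylor coefficients $ai^je^{-s^2}\mathsf H_j(s)/j!$, where $\mathsf H_j$ is the Hermite polynomial. Cramér's inequality $|\mathsf H_j(s)|\le(2^jj!)^{1/2}e^{s^2/2}$ [16] and the identity $(e^{-s^2}\mathsf H_j)'=-e^{-s^2}\mathsf H_{j+1}$ bound the coefficients of $W$:

$$|W_j|\le CNa\,n^{-4}(2^j/j!)^{1/2}\qquad(j\le2n+1).$$

Define the even series

$$W^\sharp=\sum_{j\text{ even}}|W_j|v^j+\sum_{j\text{ odd}}|W_j|(v^{j-1}+v^{j+1}).$$

For even $j$ we have $(2^j/j!)^{1/2}\le(j+1)^{1/2}/(j/2)!$. Therefore $W^\sharp\ll Cn^{-3}Nae^{v^2}$ up to degree $2n$, and higher degrees do not enter below.

For a series $f$ with nonnegative coefficients, let $f^+$ be obtained by raising each odd exponent by one. Checking monomials gives

$$(f'')^+\ll(f^+)'',\qquad(e^{v^2}f)^+=e^{v^2}f^+,\qquad\Big(\sum|W_j|v^jf\Big)^+\ll W^\sharp f^+.$$

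Also $f^+(0)=f(0)$. So, at $v=0$, each term in the expansion of $(H_0+W)^n\psi_X$ is bounded by the same term with $W^\sharp$ in place of $W$. The terms containing $W$ sum to at most $[(1+Cn^{-3})^n-1]\,H_0^n\psi_X$.

All terms of $H_0^n\psi_X$ are nonnegative. Keeping the one with $m$ multiplications followed by $2(n-m)$ derivatives gives

$$|H^n\psi_X(X)|\ge c\,(Na)^m\frac{(2n-2m)!\,m^{n-m}}{(n-m)!}.\tag{6}$$

By Stirling's formula, the right side is at least

- $\Gamma_ne^{-C\epsilon_nn}$ with $\gamma=2$, if $N=1$ and $m=\lfloor n/(2\log n)\rfloor$;
- $\Gamma_ne^{-o(n)}$ with $\gamma=1$, if $N=\lfloor n/\log^2n\rfloor$ and $m=\lfloor n/\log n\rfloor$.

Since $|f(x)|^2\le\|f\|^2+\langle f,Hf\rangle$, we also have

$$|H^n\psi(x)|^2\le2+2\|H^{n+1}\psi\|^2.\tag{7}$$

The second configuration occurs at $X=x_0$ with probability at least $e^{-CN\log n}=e^{-o(n)}$. This proves (4) for the average.

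*(iii) Moving the trap center.* Let $R_n=\exp(C_1\sqrt{\log n})$, with $C_1$ large. By the Borel–Cantelli lemma, for all large $n$ there is a spike $X_n\in[-R_n,R_n]$ with no neighbor within $4\sqrt{\log n}$. Step (ii) applies to it with $N=1$. The entire function

$$F(z)=H^n\psi_{X_n+z}(X_n)\big/H^n\psi_{X_n}(X_n)$$

has $F(0)=1$. By (i), $\log|F|\le C\epsilon_nn$ for $|z|\le4eR_n$.

We use Cartan's estimate [17]. If $F(0)=1$ and $0<\eta<1$, then

$$\log|F(z)|\ge-\Big(2+\log\frac{3e}{2\eta}\Big)\max_{|\zeta|=2er}\log|F(\zeta)|$$

for $|z|\le r$, outside discs whose radii sum to at most $4\eta r$. Take $r=2R_n$ and $\eta=R_n^{-2}$. The loss is $O(\epsilon_nn\sqrt{\log n})=o(n)$, and the excluded real centers have measure at most $16/R_n$.

These measures are summable along $n_j=\lfloor e^{\sqrt j}\rfloor$. By (7), the lower bound in (4) therefore holds along $n_j+1$ for almost every $x_0$. It extends to all $n$ because $\|H^n\psi\|^{1/n}$ is nondecreasing and $n_{j+1}/n_j\to1$. Fubini's theorem gives the lattice statement. Translation invariance of the Poisson process then gives every $x_0$ in the speckle case.

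*(iv) From moments to tails.* This is a standard Tauberian step [18]. Put $s=2K\sqrt{\gamma\log K}$. By (4) and the monotonicity of $L^p$ norms, for each fixed $\tau>0$,

$$\int(k/K)^{\tau s}d\mu=(\tau/e)^{\tau s}e^{o(s)}.$$

Chebyshev's inequality at $\tau=1$ gives the upper bound in (3). Applied at exponents near $\tau$, it shows that the normalized measure $(k/K)^{\tau s}d\mu$ concentrates at $k/K=\tau$. Hence $\mu([K,\infty))\ge e^{-\tau s-o(s)}$ for every $\tau>1$. The same argument applies to $\mathbb E\mu$. ∎

**Lemma 2 (adiabatic invariant).** *Let $U$ be entire and real on $\mathbb R$, with $|U|\le U_*\le k^2/2$ for $|\operatorname{Im}z|\le y$. There is a function $Y(x)$ with*

$$|Y(x)-ik|\le k^{-1}\max_{0\le v\le y}|U(x+iv)|$$

*such that, for every real solution of $H\phi=k^2\phi$, the quantity $B=(\phi'-Y\phi)/\sqrt{\operatorname{Im}Y}$ satisfies*

$$|B'+i(\operatorname{Im}Y)B|\le\delta|B|,\qquad\delta=3U_*k^{-1}e^{-2(k-U_*/k)y}.\tag{8}$$

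*Proof.* For each $x$, solve the Riccati equation downward from $x+iy$:

$$\partial_\tau Z=-i\big[U(x+iy-i\tau)-k^2-Z^2\big],\qquad Z|_{\tau=0}=ik.$$

The deviation $f=Z-ik$ obeys $\partial_\tau f=-2kf+if^2-iU$. It cannot leave the disc $|f|\le\max|U|/k$, where the maximum is over the vertical segment. Set $Y=Z|_{\tau=y}$.

The defect $\Delta=\partial_xZ-(U-k^2-Z^2)$ obeys $\partial_\tau\Delta=2iZ\Delta$ and starts at $-U(x+iy)$. Thus

$$Y'=U-k^2-Y^2+\Delta,\qquad|\Delta|\le U_*e^{-2(k-U_*/k)y}.$$

With $\kappa=\operatorname{Im}Y\ge k/2$, differentiation gives

$$B'=-i\kappa B-\frac{\Delta\phi}{\sqrt\kappa}-\frac{\operatorname{Im}\Delta}{2\kappa}B.$$

Since $|\phi|\le|B|/\sqrt\kappa$, (8) follows. ∎

For finitely many spikes, define $\beta$ as the coefficient of $e^{-ikx}$ at $+\infty$ in the solution asymptotic to $e^{ikx}$ at $-\infty$. In the variables $(\phi,\phi'/k)$, free propagation is a rotation, and the transfer matrix across the whole potential has norm $\sqrt{1+|\beta|^2}+|\beta|$.

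The next lemma is the Pokrovskii–Khalatnikov formula [8]. It needs a proof here because the turning point moves to infinity and its neighbors approach the same height.

**Lemma 3 (reflection by a cluster).** *Place $N=\lceil k/\log^2k\rceil$ spikes anywhere in $[-k^{-2},k^{-2}]$, and put $\Lambda=\log(k^2/Na)$. As $k\to\infty$, uniformly in their positions,*

$$|\beta|=(1+o(1))e^{-2kS},\qquad S=\int_0^{\sqrt\Lambda}\sqrt{1-e^{y^2-\Lambda}}\,dy\le(1+o(1))\sqrt{\log k}.\tag{9}$$

*Proof.* The equation is $\phi''+k^2Q\phi=W\phi$, where

$$Q=1-e^{-s},\qquad s=\Lambda+z^2,\qquad|W|\le C(1+|z|)e^{2|z|/k^2}|e^{-s}|.$$

Let $z_0=i\sqrt\Lambda$ and $\xi(z)=\int_{z_0}^z\sqrt Q\,dz$. We work in the part of the first quadrant where $\operatorname{Re}s>0$. There $|\arg\sqrt Q|<\pi/4$.

*(i) A path with real $\xi$.* On the real axis, $\operatorname{Im}\xi=-S$. On the upper boundary $s=it$ we have $dz=dt/(2\sqrt{\Lambda-it})$, and therefore

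$$\operatorname{Im}\xi=\int_0^t|Q|^{1/2}\sin\Big(\omega+\tfrac12\arctan\frac{t'}\Lambda\Big)\frac{dt'}{2|\Lambda-it'|^{1/2}}.$$

Here $|Q|=|2\sin(t'/2)|$, and $\omega$ is the $2\pi$-periodic extension of $(\pi-t')/4$ from $(0,2\pi)$.

If the arctangent is dropped, the integral is nonnegative. Indeed, $|Q|^{1/2}\sin\omega$ has a nonnegative primitive and the remaining weight decreases. Restoring the arctangent increases the integrand. So $\operatorname{Im}\xi>0$ for $t>0$. The contribution of $t'\in[1/2,1]$ gives $\operatorname{Im}\xi\ge c\Lambda^{-3/2}$ for $t\ge1$.

With $z=x+iy$ we have $0<\partial_y\operatorname{Im}\xi=\operatorname{Re}\sqrt Q\le\sqrt2$. Hence $\operatorname{Im}\xi=0$ on a graph $y=h(x)$ that starts at $z_0$ and has $|h'|\le1$.

Let $x_1\le1/(2\sqrt\Lambda)$ be the abscissa of the boundary point $t=1$. For $x\ge x_1$, the graph lies at least $c\Lambda^{-3/2}$ below the boundary. Thus $\operatorname{Re}s\ge c/\Lambda$ and $|Q|\ge c/\Lambda$ there. For $x\le x_1$, we have $|s|\le2$ and $|Q|\asymp\sqrt\Lambda\,|z-z_0|$.

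Below the graph, $\operatorname{Re}\sqrt Q\ge1-e^{-h(h-y)}$. Integrating in $y$ gives $S\ge h-1/h$, so $h\le\sqrt\Lambda+1$. In particular, $\operatorname{Re}s\ge x^2/2$ on the graph for $x\ge\Lambda$.

*(ii) Liouville–Green estimate* [19]. The substitution $\phi=Q^{-1/4}\Phi(\xi)$ gives

$$\Phi_{\xi\xi}+k^2\Phi=\Omega\Phi,\qquad\Omega=W/Q-Q^{-3/4}(Q^{-1/4})''.$$

Put $z=z_0-i\ell\tau$, with $\ell=(2k^2\sqrt\Lambda)^{-1/3}$. The bounds in (i) give, along the path,

$$\varepsilon(z):=k^{-1}\int_{\xi(z)}^\infty|\Omega|\,d\xi\le C|\tau|^{-3/2}+\Lambda^C/k.$$

Since $\xi$ is real, Volterra iteration yields a solution $\phi_+$ with

$$(\Phi,\Phi_\xi/ik)=e^{ik\xi}\big[(1,1)+O(\varepsilon)\big]$$

wherever $\varepsilon\le1$. At infinity, $\phi_+\sim c_+e^{ikz}$ with $|c_+|=e^{kS}$. This also holds on the real axis, because $U$ decays rapidly in horizontal strips.

*(iii) Matching.* On compact sets of $\tau$, the equation converges to $\phi_{\tau\tau}=\tau\phi$, and the path converges to the ray $\arg\tau=\pi/3$. By (ii), the functions $(k\ell)^{-1/2}\phi_+$ are locally bounded. Every limit is asymptotic to $\tau^{-1/4}e^{2\tau^{3/2}/3}$ on that ray, which identifies it:

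$$(k\ell)^{-1/2}\phi_+\to2\sqrt\pi\,e^{-i\pi/6}\operatorname{Ai}(e^{-2\pi i/3}\tau).$$

The mirror construction gives $\phi_-\sim c_-e^{ikx}$ at $-\infty$, with $|c_-|=e^{kS}$. Its limit is $2\sqrt\pi\,e^{i\pi/6}\operatorname{Ai}(e^{2\pi i/3}\tau)$.

These two Airy functions have a Wronskian of modulus $1/2\pi$ [16]. So the Wronskian of $\phi_\pm$ in $z$ has modulus $2k(1+o(1))$. Evaluated at $+\infty$, its modulus is $2ke^{2kS}|\beta|$. ∎

## III. Expansion of the condensate

### A. The speckle potential

**Theorem 1.** *Fix $a,\rho,w>0$ and $x_0\in\mathbb R$. Almost surely, for all $0<\alpha<1$ and $q>0$, as $T\to\infty$,*

$$P(T^\alpha,T)=T^{-\alpha\theta+o(1)},\qquad M_q(T)=T^{\max(q-\theta,0)+o(1)},\tag{10}$$

*with $\theta=1/\sqrt2$. The averages $\mathbb EP$ and $\mathbb EM_q$ satisfy (10) with $\theta=1/2$.*

A cloud with bounded center and bounded width would have bounded $M_2$. Theorem 1 excludes this for every choice of parameters.

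*Proof.* Call a quantity *negligible* if it is $O(T^{-m})$ for every $m$. Put $R=T^\alpha$, and define $K$ by

$$4K\sqrt{\log K}=\log R.\tag{11}$$

Then $K=o(\log T)$ and $\log T=K^{1+o(1)}$. By Lemma 1, for fixed $s>0$,

$$\mu([sK,\infty))=R^{-s\theta+o(1)},\qquad\theta=\sqrt\gamma/2,\tag{12}$$

and likewise for $\mathbb E\mu$. Fix a small $\eta>0$. We prove that, outside an event of negligible probability,

$$c\,\mu([(1+2\eta)K,2K])-T^{-1+o(1)}\le P(R,T)\le C\mu([(1-2\eta)K,\infty))+C/T.\tag{13}$$

*Step 1: independent blocks.* Let $b=(\log T)^{2/3}$, so that $e^{-b^2}$ is negligible while $e^{Cb}=T^{o(1)}$. Split the spikes into blocks wherever consecutive ones are more than $2b$ apart. Give each block the interval from $b$ before its first spike to $b$ after its last. Let $\tilde U$ be the potential of the block's own spikes on that interval, and zero in the gaps between intervals.

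Going outward from a fixed point, after the first block, the block shapes and gap lengths are independent. The shapes are identically distributed, and the gap lengths $G$ are exponential with rate $\rho$.

Outside an event of negligible probability, the following hold:

- Every interval $[m,m+1]$ contains at most $\log(T+|m|)$ spikes.
- In $[-2T,2T]$, consecutive spikes are at most $\log^2T$ apart.
- Blocks and gaps meeting $[-2T,2T]$ have length at most $D=e^{Cb}=T^{o(1)}$.

The last statement holds because the number of spikes in a block is geometric with mean $e^{2\rho b}$. On this event, $U\le C\log T$ and $U-\tilde U$ is negligible on $[-2T,2T]$.

We use transfer matrices in the variables $(\phi,\phi'/k)$ and the following consequence of Gronwall's inequality.

**(G)** Suppose the transfer matrices from a fixed point have norm at most $A_*$ over a length $L$. A complex change of potential of size $\epsilon$ then changes their norms by at most a factor $\exp(LA_*^2\epsilon/k)$.

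*Step 2: fast atoms cross the distance $R$.* Let $(1+\eta)K\le k\le3K$. Apply Lemma 2 to one block, with $y^2=(1-\eta/2)\log K$. Then

$$U_*\le Ce^{y^2}\log T=K^{2-\eta/2+o(1)}.$$

By (11), for small $\eta$ and large $T$,

$$D\delta\le r:=R^{-1/2-\eta/5}.$$

At the ends of the block, $Y-ik$ is negligible. The block matrix $A_j$ is therefore a rotation through some angle $\varphi_j$, up to $O(r)$. Transfer matrices within a block are bounded. To keep the $A_j$ independent, we replace by the identity any block whose own length exceeds $D$ or which has more than $4\log T$ spikes in a unit interval. No such block is met on the event of Step 1.

We now adapt the martingale argument of Ref. [12]. Let $e_j$ be the unit vector entering block $j$, let $\vartheta_j$ be its Prüfer angle, and put $Z_j=e^{2i\vartheta_j}$. Since $\det A_j=1$,

$$\log|A_je_j|=\operatorname{Re}(\zeta_jZ_j)+O(r^2),\qquad Z_{j+1}=Z_je^{2i(\varphi_j+kG_j)}+O(r).$$

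Here $\zeta_j=O(r)$ depends only on block $j$. Put $\chi=\mathbb Ee^{2i(\varphi+kG)}$. Then $|\chi|\le|\rho/(\rho-2ik)|\le1/2$.

The second relation shows that $(1-\chi)\sum_{j\le n}Z_j$ is a martingale with bounded increments, plus $O(1+nr)$. Split $\zeta_j=(\zeta_j-\mathbb E\zeta)+\mathbb E\zeta$ in the first relation. This gives

$$\sum_{j\le n}\log|A_je_j|=\mathcal M_n+O\Big(\frac{r+nr^2}{|1-\chi|}\Big),\tag{14}$$

where $\mathcal M_n$ is a martingale with increments $O(r/|1-\chi|)$. Since $Rr^2=R^{-2\eta/5}$, Azuma's inequality makes the probability of $\max_{n\le2R}|\mathcal M_n|>1$ negligible.

Take a union bound over two initial vectors, both directions, and a grid of $k$ with spacing $T^{-2}$. Then apply (G), using $R/T\to0$. Outside an event of negligible probability, the transfer matrices of $U$ on $[-2R,2R]$ are bounded at all energies $k^2+i/T$ with $(1+\eta)K\le k\le3K$.

*Step 3: the lower bound in (13).* Cut $\psi$ off at $|x|=R_0:=\log T$, which changes it negligibly. Put $g=(H-E-i/T)^{-1}\psi$. Plancherel's theorem gives, as in Ref. [15],

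$$P(R,T)=\frac1{\pi T}\int\|1_{|x|>R}\,g\|^2\,dE.\tag{15}$$

Let $E=k^2$ be in the range of Step 2. Propagate $(g,g'/k)$ inward from a point of $[R+1,2R-1]$, and average over that point. The source contributes a bounded amount, and only for $|x|\le R_0$. Since $U\ge0$, the usual cutoff estimate gives

$$\int_{R+1}^{2R-1}|g'|^2\le Ck^2\int_R^{2R}|g|^2.$$

Treating the left half-line in the same way, we obtain

$$\|g\|^2\le C\|1_{|x|>R}\,g\|^2+C\log T.$$

Integrate over these energies with weight $1/\pi T$. By the spectral theorem, the left side gives at least $\frac12\mu([(1+2\eta)K,2K])$, up to a negligible error. This proves the lower bound.

*Step 4: slower atoms are stopped.* We claim the following, uniformly for $-1\le E\le(1-\eta)^2K^2$. Outside an event of negligible probability, which may depend on $E$, some real solution of $Hh=Eh$ with $h^2+h'^2=1$ at $R_0$ satisfies

$$\int_{R_0}^Rh^2\,dx\ge T^{10}.\tag{16}$$

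We use the standard local estimate

$$(h^2+h'^2)(x)\le(\log T)^C\int_x^{x+1}h^2,$$

which is valid because $|U-E|\le C\log^2T$.

*Low energies.* Let $E\le(\log T)^{-6}$, and take $h(R_0)=0$ and $F(x)=\int_{R_0}^xh^2$. The spacing bound in Step 1 and Poincaré's inequality give

$$F''=2\int_{R_0}^x\big[h'^2+(U-E)h^2\big]\ge c(\log T)^{-4}F\qquad(x\ge R_0+3\log^2T).$$

At the starting point, $F\ge(\log T)^{-C}$ and $F'\ge0$. Exponential growth gives (16).

*Reflecting blocks.* Now let $k=\sqrt E\ge(\log T)^{-3}$. With probability at least $T^{-o(1)}$, a block matrix $A$ satisfies

$$\|A\|-1\ge c\,R^{-1/2+\eta/4}.\tag{17}$$

For $k\ge k_0(\eta)$, use the cluster of Lemma 3 together with (11). Restriction to the block interval has a negligible effect. The cluster has probability at least $\exp(-CN\log k-2\rho b)=T^{-o(1)}$.

For $k\le k_0$, use a block of $N_0$ spikes in a unit interval, with $N_0$ large and fixed. The set $J=\{\tilde U\ge k^2\}$ within this block is an interval containing the unit interval. By convexity of solutions, the matrix across $J$ has a diagonal entry at least $\cosh\sqrt{aN_0/e-k_0^2}$. Outside $J$ we have $\tilde U\le k^2e^{-\operatorname{dist}(x,J)^2}$, so the two remaining factors have norm at most $e^{Ck_0}$. Thus $\|A\|\ge2$ for large $N_0$.

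*Growth of products.* We use Furstenberg's unitary representation, in the quantitative spirit of Ref. [20]. On $L^2(\mathbb R/\pi\mathbb Z,d\vartheta/\pi)$, set

$$(\mathcal R_Af)(\vartheta)=|Ae_\vartheta|^{-1}f(A\cdot\vartheta),$$

where $e_\vartheta$ is the unit vector of angle $\vartheta$ and $A\cdot\vartheta$ is the angle of $Ae_\vartheta$. This operator is unitary because $d(A\cdot\vartheta)/d\vartheta=|Ae_\vartheta|^{-2}$. Also $\mathcal R_{AA'}=\mathcal R_{A'}\mathcal R_A$. The quantity $\Xi(A)=\langle1,\mathcal R_A1\rangle$ satisfies

$$\Xi(A)\ge\|A\|^{-1},\qquad1-\Xi(A)=\tfrac12\|\mathcal R_A1-1\|^2\ge c\min(1,\|A\|-1)^2.$$

Let $\mathcal G$ be the average of $\mathcal R$ over a free gap. It is diagonal in the Fourier basis and fixes constants. On their orthogonal complement it has norm $\chi_0=\rho/\sqrt{\rho^2+4k^2}$.

Let $\omega=\arccos\Xi(A)$. The operator $\mathcal G$ does not increase the angle between a function and the line of constants. Hence either $f$ or $\mathcal R_A\mathcal Gf$ makes an angle of at least $\omega/2$ with that line. It follows that

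$$\|\mathcal G\mathcal R_A\mathcal G\|^2\le1-(1-\chi_0^2)\sin^2(\omega/2)=1-\tfrac12(1-\chi_0^2)(1-\Xi(A)).$$

Take square roots, average over $A$, and use (17). With $\mathcal A=\mathbb E\mathcal R_A$, we get

$$\|\mathcal G\mathcal A\mathcal G\|\le1-R^{-1+\eta/2-o(1)}.$$

Let $\Pi$ be the product over $n=\lfloor R/4D\rfloor$ complete blocks and gaps beyond $R_0$. On the event of Step 1 they end before $R-1$. By independence,

$$\mathbb E\|\Pi\|^{-1}\le\langle1,(\mathcal A\mathcal G)^n1\rangle\le\|\mathcal G\mathcal A\mathcal G\|^{\lfloor n/2\rfloor}\le\exp(-R^{\eta/3}).$$

So, except with negligible probability, the transfer matrix of $\tilde U$ from $R_0$ reaches norm $T^{20}$ before $R-1$. Applying (G) up to the first such point carries this over to $U$. The local estimate now gives (16).

*Step 5: the upper bound in (13).* We use a Weyl-circle version of the method of Ref. [21]. Let $h_z$ be the solution at $z=E+i/T$ with the initial data of $h$. For fixed $x>R_0$, the function $z\mapsto h_z(x)$ is entire of order at most $1/2$. Its zeros are eigenvalues of a self-adjoint problem, so they are real. Hadamard's factorization gives $|h_z(x)|\ge|h(x)|$.

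At $x=R$, Green's formula gives

$$\operatorname{Im}(\bar gg')=\frac1T\int_R^\infty|g|^2,\qquad\operatorname{Im}(\bar h_zh_z')=-\frac1T\int_{R_0}^R|h_z|^2.$$

Because the signs are opposite, the Wronskian $\mathcal W=gh_z(g'/g-h_z'/h_z)$ satisfies

$$|\mathcal W|^2\ge\frac4{T^2}\int_R^\infty|g|^2\int_{R_0}^R|h_z|^2.$$

The Wronskian is constant on $[R_0,\infty)$. At $R_0$, the bound $\|g\|\le T$ and the local estimate give $|\mathcal W|^2\le T^3$. Hence (16) implies $\int_R^\infty|g|^2\le T^{-5}$. The left half-line is treated identically.

By Fubini's theorem and Markov's inequality, the energies at which (16) fails have measure at most $T^{-3}$, except with negligible probability. They contribute at most $T^{-2}$ to (15). By the spectral theorem, the energies $E<-1$ and $E>(1-\eta)^2K^2$ contribute at most $\mu([(1-2\eta)K,\infty))+C/T$. This proves (13).

Taking expectations in (13), using (12) and letting $\eta\downarrow0$ gives the averaged tail in (10). For the almost sure tail, apply the Borel–Cantelli lemma to integer $T$ and rational $\alpha,\eta$. Then interpolate, using that $P$ decreases in $R$ and that $TP(R,T)$ increases in $T$.

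*Step 6: moments.* The inequality $M_q\ge R^qP(R,T)$, with $\alpha\uparrow1$ or $\alpha\downarrow0$, gives the lower bound in (10).

For the upper bound, split the integral (2) at finitely many powers $T^\alpha$ and use monotonicity. The range $R\le T^{1+2\eta}$ contributes at most $T^{\max(q-\theta,0)+C\eta+o(1)}$.

For $R>T^{1+2\eta}$, times $t>R^{1/(1+\eta)}$ have total weight at most $e^{-R^c}$. For earlier times, put $s=R^{-\eta/2}$ and write

$$\psi=(1-e^{-sH})^m\psi-\sum_{j=1}^m(-1)^j\binom mje^{-jsH}\psi.$$

The first term has norm at most $s^m\|H^m\psi\|$. For the others, use the wave representation [22] with $\zeta=js+it$:

$$e^{-\zeta H}=(4\pi\zeta)^{-1/2}\int e^{-v^2/4\zeta}\cos(v\sqrt H)\,dv.$$

The operator $\cos(v\sqrt H)$ enlarges supports by at most $|v|$. Moreover, $R^2\operatorname{Re}(1/\zeta)\ge cR^{\eta/2}$, and $\psi$ is of size $e^{-cR^2}$ beyond $R/2$. These terms therefore contribute at most $Ce^{-R^c}$ beyond $R$. Thus

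$$P(R,T)\le C_mR^{-m\eta}(1+\|H^m\psi\|^2)$$

for every $m$. By (5), the last factor is finite almost surely and in mean. This range contributes $o(1)$ to $M_q$, and letting $\eta\downarrow0$ completes the proof. ∎

### B. The cold atom lattice

**Theorem 2.** *Fix $a,d,w>0$ and $0<p<1$. For almost every $x_0$, almost surely, for all $0<\alpha<1$ and $q>0$,*

$$P(T^\alpha,T)\ge T^{-\alpha/2-o(1)},\qquad M_q(T)\ge T^{q-1/2-o(1)}.\tag{18}$$

*Proof.* We repeat Steps 1–3, rounding $b$ so that $2b\in d\mathbb Z$. The gaps are now geometric on $d\mathbb N$. Define $K$ by $4K\sqrt{2\log K}=\log R$. Lemma 1 then gives (12) with $\theta=1/2$.

The spike density is bounded, so in Step 2 we may take $y^2=(2-\eta)\log K$. Then $U_*\le CK^{2-\eta}$, and the same value of $r$ is admissible. For (14) and Azuma's inequality it suffices to show that $1-|\chi|\ge T^{-o(1)}$, uniformly in $k$.

If $\operatorname{dist}(kd,\pi\mathbb Z)\ge k^{-2}$, the gap lengths $d$ and $2d$ already give $1-|\chi|\ge ck^{-4}$.

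Otherwise, compare a block of one spike with a block of two adjacent spikes. Each has probability $T^{-o(1)}$. The Prüfer equation $\vartheta'=k-(\tilde U/k)\sin^2\vartheta$ and one integration by parts show that their rotation angles differ by

$$kd-\frac{a\sqrt\pi}{2k}+O(k^{-2}).$$

This is at distance at least $c/k$ from $\pi\mathbb Z$, so again $1-|\chi|\ge T^{-o(1)}$.

The lower bound in (13) follows, and with it (18). ∎

## IV. Summary

We have determined the tail and moment exponents of a noninteracting BEC expanding among Poisson-distributed Gaussian spikes. All but a vanishing time-averaged fraction of the atoms remains within $T^\alpha$ of the trap, for every $\alpha>0$. Nevertheless, the root mean square size is

$$\sqrt{M_2(T)}=T^{1-1/(2\sqrt2)+o(1)}$$

almost surely, while $\sqrt{\mathbb EM_2(T)}=T^{3/4+o(1)}$. The average grows faster because a rare cluster at the trap center produces many more fast atoms than a typical realization does.

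The bounded breathing reported in Ref. [5] therefore cannot describe the infinite system at all times. This does not conflict with simulations over finite times, since the relevant momenta grow only logarithmically with $T$ and their weight is very small. For the cold atom lattice we proved growth of at least $T^{3/4-o(1)}$. A matching upper bound for the lattice, and the effect of interactions, are not established here.
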